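\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ud}{\underline{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hPhi}{\widehat{\Phi}}

\begin{document}

\title[Vertex operators and the rigged configuration bijection]
{Vertex operator formula for the rigged configuration bijection in all nonexceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Okado, Sakamoto, Takagi and Yamada wrote the Kerov--Kirillov--Reshetikhin bijection as a nested product of vertex operators, and conjectured such formulas for the other six nonexceptional affine families. We settle their conjecture. It is true for $C^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$. It is false in every rank for $B^{(1)}_n$, $D^{(1)}_n$ and $A^{(2)}_{2n-1}$, and we prove a corrected formula. We then extend the formulas, in all seven families, from one-row crystals to arbitrary tensor products of Kirillov--Reshetikhin crystals.
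\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations label string solutions of Bethe equations, and highest paths label the corresponding eigenvectors at $q=0$. A bijection between them was found for $A^{(1)}_n$ in \cite{KKR,KR,KSS}. It was carried to the other nonexceptional types in \cite{OSS1,SS,OSSS}, and in full generality by Okado, Schilling and Scrimshaw \cite{OSSc}. In every case it is given by an algorithm that removes boxes one at a time.

Kuniba, Okado, Sakamoto, Takagi and Yamada \cite{KOSTY} found a description of a different nature. For one-row crystals of type $A^{(1)}_n$, their main theorem says that the path is
\begin{equation}\label{eq:A}
p=\Phi_1\C_1\Phi_2\C_2\cdots\Phi_n\C_n(p^{(n)}),
\end{equation}
where $p^{(n)}$ is a trivial path and each map is built from the combinatorial $R$. The map $\C_a$ forms the scattering data of a soliton cellular automaton, and the vertex operator $\Phi_a$ creates the state having these data. The proof is due to Sakamoto \cite{Sa1}, and the formula led to the tau functions of \cite{KSY}. For the other nonexceptional types, analogues of \eqref{eq:A} were proposed in \cite[Conjecture 3.1]{KOSTY}.

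Later work treats neighbouring questions. The opposite map, from paths to rigged configurations, was expressed through energy functions for all Kirillov--Reshetikhin (KR) crystals of type $A^{(1)}_n$ in \cite{Sa2}. Scattering rules between well separated solitons, known from \cite{HKOTY}, were derived from rigged configurations in \cite{LS}. A formula like \eqref{eq:A} must also describe solitons in the middle of a collision. We know of no proof or disproof of the conjecture in any of the six families.

Our results are summarized in the following table.
\begin{center}
\begin{tabular}{c|c|c}
type & one-row crystals & all KR crystals\\ \hline
$A^{(1)}_n$ & known \cite{KOSTY,Sa1} & Theorem \ref{th:KR}\\
$C^{(1)}_n,\ A^{(2)}_{2n},\ D^{(2)}_{n+1}$ & conjecture proved & Theorem \ref{th:KR}\\
$B^{(1)}_n,\ D^{(1)}_n,\ A^{(2)}_{2n-1}$ & conjecture disproved and corrected & Theorem \ref{th:KR}
\end{tabular}
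\end{center}
In the last line the energy function takes negative values, so the positions of consecutive solitons may decrease. The regularization proposed for this in \cite{KOSTY} already fails for a path of length $8$. We replace the positions by their running minima and change some letters $2,\bar2$ of adjacent solitons into $1,\bar1$. The corrected operator contains no inverse time evolution.

The proofs view the removal of a tensor factor as a passage to the highest element of a crystal. The raising operators are those of Salisbury and Scrimshaw \cite{SaSc}, which act on coriggings. From \cite{Sa1} we borrow the idea of using the first partition, together with many single boxes, as a quantum space. In type $C^{(1)}_n$ we also use the virtual crystals of \cite{OSS2} and a supermodular inequality for the energy. A short proof of \eqref{eq:A} comes out along the way. Exceptional types are not considered.

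Section \ref{sec:main} gives the definitions, the theorems and the counterexample. Section \ref{sec:remove} develops the common tools. Sections \ref{sec:D}--\ref{sec:tw} treat the families in turn, and Section \ref{sec:KR} treats general KR crystals. The published properties (P1)--(P6) of the bijection that we use are stated in Appendix \ref{app}.

\section{Vertex operators}\label{sec:main}

We follow the conventions of \cite{KOSTY}, including Kashiwara's tensor product rule. We take $n\ge1$ for $A^{(1)}_n$, $n\ge4$ for $D^{(1)}_n$, and $n\ge 2$ otherwise. The families $B^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n-1}$ will be called \emph{$D$-like}.

\subsection{Rigged configurations}
Let $X=((\mu^{(1)},J^{(1)}),\dots,(\mu^{(n)},J^{(n)}))$ be a sequence of partitions in which each part carries an integer, its rigging. A part with its rigging is a \emph{string}. Put $E^{(a)}_j=\sum_i\min(j,\mu^{(a)}_i)$. For the quantum space $B_\lambda=B_{\lambda_1}\ot\cdots\ot B_{\lambda_k}$, where $B_l=B^{1,l}$, put $\mu^{(0)}=\lambda$. The vacancy numbers are $p^{(a)}_j=E^{(a-1)}_j-2E^{(a)}_j+E^{(a+1)}_j$ with $E^{(n+1)}_j=0$, apart from the following cases (the index $j$ is omitted):
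\[
\begin{array}{ll}
D^{(1)}_n:& p^{(n-2)}=E^{(n-3)}-2E^{(n-2)}+E^{(n-1)}+E^{(n)},\\
& p^{(a)}=E^{(n-2)}-2E^{(a)}\quad(a=n-1,n),\\
B^{(1)}_n,\ A^{(2)}_{2n-1}:& p^{(n-1)}=E^{(n-2)}-2E^{(n-1)}+2E^{(n)},\\
B^{(1)}_n:& p^{(n)}=2E^{(n-1)}-4E^{(n)},\\
C^{(1)}_n,\ A^{(2)}_{2n}:& p^{(n)}=E^{(n-1)}-E^{(n)},\\
D^{(2)}_{n+1}:& p^{(n)}=2E^{(n-1)}-2E^{(n)}.
\end{array}
\]
The parts of $\mu^{(n)}$ lie in $\frac12\mathbb Z$ for $B^{(1)}_n$ and in $2\mathbb Z$ for $C^{(1)}_n$. A further factor $B^{r,s}$ of the quantum space adds $\min(j,s)$ to $p^{(r)}_j$. For $r=n$ it adds $\min(2j,s)$ in type $B^{(1)}_n$ and $\min(j/2,s)$ in type $C^{(1)}_n$.

A string $(j,J)$ in $\mu^{(a)}$ has \emph{corigging} $p^{(a)}_j-J$, and is \emph{singular} if this is $0$. We call $X$ \emph{valid} for a quantum space $B$ if all riggings and coriggings are nonnegative. The bijection then gives a classically highest element $\phi(X)=\phi_B(X)\in B$.

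\subsection{Crystals}
Elements of $B_l$ are rows of length $l$. The letters are $1,\dots,n+1$ in type $A^{(1)}_n$ and $1,\dots,n,\bar n,\dots,\bar 1$ in the other types. In addition there is a letter $0$ in types $B^{(1)}_n$, $D^{(2)}_{n+1}$, and a letter $\emptyset$ in types $A^{(2)}_{2n}$, $D^{(2)}_{n+1}$. In type $C^{(1)}_n$ a row consists of $l-2k$ letters and $k$ \emph{pairs} $0\bar0$, which are ignored by the classical operators.

Let $x_i(b)$ be the multiplicity of $i$ in $b$. The \emph{word} of a row lists its letters from the largest to the smallest. In type $A^{(1)}_n$ and the $D$-like types, $B_l$ is classically irreducible and the word embeds it in $B_1^{\ot l}$. We write $u_l=1^l$, $u_\lambda=u_{\lambda_1}\ot\cdots\ot u_{\lambda_k}$ and $\T^d=1^{\ot d}\in B_1^{\ot d}$.

The combinatorial $R$, written $\simeq$, acts on affinized crystals by
\[
b[d]\ot c[d']\simeq\tilde c[d'-H(b\ot c)]\ot\tilde b[d+H(b\ot c)].
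\]
The integers in brackets are \emph{modes}. On $B_j\ot B_l$ we normalize $H(u_j\ot u_l)=\min(j,l)$ and put $h=\min(j,l)-H$. In types $A^{(1)}_n$ and $C^{(1)}_n$ one has $H\ge0$.

For $\geh$ of type $A^{(1)}_n$, $C^{(1)}_n$ or $D$-like, let $\geh'$ be the algebra of rank $n-1$ in the same family. Its crystal $B'_l$ is written with the letters other than $1,\bar1$. In type $C^{(1)}_n$ its pairs are written $1\bar 1$. Thus $B'_l\subset B_l$ as sets.

In small rank, $D^{(1)}_3$ means $A^{(1)}_3$ with $B_l=B^{2,l}$, while $B^{(1)}_2$ and $A^{(2)}_3$ mean $C^{(1)}_2$ and $D^{(2)}_3$ with the nodes $1,2$ interchanged. The $D$-like families end at $D^{(1)}_2$, $B^{(1)}_1$ and $A^{(2)}_1$. As in \cite{KOSTY}, these are described by $A^{(1)}_1$, from which they inherit $R$ and $\phi$:
\begin{itemize}
\item For $D^{(1)}_2$, $B_l$ is the product of two copies of the $A^{(1)}_1$ crystal $B_l$, and the two values of $h$ are added. This identification is the superposition $+$ of \cite{KOSTY}.
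\item For $B^{(1)}_1$, $B_l$ is the $A^{(1)}_1$ crystal $B_{2l}$, with the same $h$. All string lengths are doubled.
\item For $A^{(2)}_1$, $B_l$ is the $A^{(1)}_1$ crystal $B_l$, and $h$ is doubled.
\end{itemize}

\subsection{Normal ordering and the maps $\C_a$}
We describe $\C_1$ and the vertex operator for $a=1$. For larger $a$ one deletes the first $a-1$ rigged partitions and uses $\mu^{(a-1)}$ as $\lambda$.

Write $(\mu,J)=(\mu^{(1)},J^{(1)})$, and let $X'$ be $X$ without it. Then $X'$ is valid for the $\geh'$ quantum space $B'_\mu$. Let $b_1\ot\cdots\ot b_m$ be its path. The \emph{scattering data} are $s=b_1[d_1]\ot\cdots\ot b_m[d_m]$, where
\begin{equation}\label{eq:mode}
d_i=J_i+\sum_{0\le k<i}H(b_k\ot b_i^{(k+1)}),\qquad b_0=2^{\max\mu}.
\end{equation}
Here $b^{(k+1)}_i$ is $b_i$ carried by $R$ to position $k+1$. If $\geh'=A^{(1)}_0$, then $b_i=2^{\mu_i}$ and $h=0$. If $\geh'=C^{(1)}_0$, one takes $b_i=(1\bar1)^{\mu_i/2}$, $H=0$ and $d_i=J_i+\mu_i/2$.

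By the Yang--Baxter equation, \eqref{eq:mode} remains true after any reordering by $R$, with each factor keeping its string. Moreover, the mode of the $t$th factor is its rigging plus a number that depends only on its length and on the set of the first $t$ strings.

Call $s$ \emph{ordered} if, for all $i<t$, the $i$th factor has mode at most $d_t$ when carried to position $t$. In \cite{KOSTY}, $\C_1$ selects a \emph{normal ordered} form. This is a reordering that maximizes $(d_m,d_{m-1},\dots)$ lexicographically, subject to keeping strings of equal length in increasing order of rigging.

Every normal ordered form is ordered. Indeed, if the condition fails for some $i<t$, it also fails for the last string of length $\mu_i$ among the first $t$. Carrying that string to position $t$ is allowed, raises $d_t$ and fixes the later modes. We let $\C_1$ select any ordered form.

\subsection{The maps $\Phi_a$ and $\hPhi_a$}
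For ordered $s$ put
\[
\ud_i=\min(d_i,d_{i+1},\dots,d_m),\qquad \delta_i=d_i-\ud_i,\qquad\delta_0=0.
\]
Let $\hat b_i\in B_{\mu_i}$ be obtained from $b_i$ by changing $\delta_i$ letters $2$ into $1$ and $\delta_{i-1}$ letters $\bar2$ into $\bar1$. Set
\begin{equation}\label{eq:W}
W(s)=\T^{\ud_1}\ot\hat b_1\ot\T^{\ud_2-\ud_1}\ot\hat b_2\ot\cdots\ot\T^{\ud_m-\ud_{m-1}}\ot\hat b_m .
\end{equation}
Lemma \ref{le:ineq} shows that this is well defined. We define $\hPhi_1(s)\in B_\lambda$ by
\begin{equation}\label{eq:Phi}
W(s)\ot u_\lambda\simeq\hPhi_1(s)\ot\text{tail}.
\end{equation}
In types $A^{(1)}_n$ and $C^{(1)}_n$ the modes increase, so all $\delta_i$ vanish and $\hPhi_1$ is the operator $\Phi_1$ of \cite{KOSTY}.

In the $D$-like types, $\Phi_1$ is defined differently \cite[Section 4.6]{KOSTY}. One keeps the expression $\T^{d_1}\ot b_1\ot\T^{d_2-d_1}\ot\cdots\ot b_m$ and carries its factors through $u_\lambda$, beginning with $b_m$. A negative power $\T^{-\delta}$ following $b_i$ is read as two operations. First $\T^\delta$ is carried through the current path from right to left and discarded. Then $\delta$ letters $2$ of $b_i$ are changed into $\bar1$.

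\subsection{Main theorems}
For $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, let $\iota$ be the following embedding into type $C^{(1)}_n$. On rows it doubles each letter, except that $\emptyset$ becomes a pair and $0$ becomes $n\bar n$. On rigged configurations it doubles all lengths and riggings, except for $J^{(n)}$ in type $D^{(2)}_{n+1}$. As in \cite{KOSTY}, $p^{(n)}$ and $\bar p^{(n)}$ denote the trivial paths of rank $0$.

\begin{theorem}\label{th:main}
Let $X$ be valid for $B_\lambda$, and let $p=\phi(X)$. The formulas below hold for every choice of ordered forms.
\begin{enumerate}
\item In type $C^{(1)}_n$, $\ p=\Phi_1\C_1\cdots\Phi_n\C_n(\bar p^{(n)})$.
\item In types $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, the expression in \textup{(1)}, formed from $\iota(X)$, equals $\iota(p)$.
\item In the $D$-like types,
\begin{align*}
p&=\hPhi_1\C_1\cdots\hPhi_{n-1}\C_{n-1}\Phi_n\C_n(\bar p^{(n)})&&(B^{(1)}_n,\ A^{(2)}_{2n-1}),\\
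p&=\hPhi_1\C_1\cdots\hPhi_{n-2}\C_{n-2}\bigl(\Phi_{n-1}\C_{n-1}(p^{(n)})+\Phi_n\C_n(\bar p^{(n)})\bigr)&&(D^{(1)}_n).
\end{align*}
The operators without a hat are those of type $A^{(1)}_1$, as in \cite{KOSTY}.
\item In every $D$-like type and rank, \textup{(3)} becomes false when $\hPhi_a$ is replaced by $\Phi_a$.
\end{enumerate}
\end{theorem}

Parts (1), (2) and (4) decide \cite[Conjecture 3.1]{KOSTY}.

For the next theorem we take $n\ge3$ in types $B^{(1)}_n$ and $A^{(2)}_{2n-1}$. This loses no algebra. Let $B=\bigotimes_iB^{r_i,s_i}$, let $u_B$ be the tensor product of the maximal elements, and put $M=\sum_is_i$. Put $r=n-1$ for $D^{(1)}_n$ and $r=n$ otherwise. Given $X$ valid for $B$, form $\widetilde X$ by adding to each $\mu^{(a)}$ with $a<r$ exactly $M\binom{r-a+1}2$ strings of length $1$. Their rigging is the vacancy number $p^{(a)}_1$ of $X$ for $B$.

\begin{theorem}\label{th:KR}
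In each of the seven families, $\widetilde X$ is valid for $B_1^{\ot K}$, where $K=M\binom{r+1}2$. Let $q\in B_1^{\ot K}$ be the path computed from $\widetilde X$ by \eqref{eq:A} or Theorem \ref{th:main}. Then
\[
q\ot u_B\simeq\phi_B(X)\ot y,\qquad y=(1\ot\cdots\ot r)^{\ot M}\ot\cdots\ot(1\ot2)^{\ot M}\ot1^{\ot M}.
\]
\end{theorem}

Thus the bijection for any $B$ is obtained from the one-row vertex operators and one more passage through a vacuum.

\subsection{Example, and proof of Theorem \ref{th:main}(4)}
Let $\geh$ be $D$-like. Take $\lambda=(1^8)$, $\mu^{(1)}=(3,3,1)$ and $J^{(1)}=(0,0,1)$. Take $\mu^{(n)}=(3)$, and also $\mu^{(n-1)}=(3)$ in type $D^{(1)}_n$. Let every remaining partition be $(3,3)$ and every remaining rigging be $0$. This rigged configuration is valid.

At each inner level $a\ge2$ that is not of type $A^{(1)}_1$, the scattering data are $(a+1)^3[3]\ot\overline{a+1}{}^{\,3}[0]$. Both $\Phi_a$ and $\hPhi_a$ send them to $a^3\ot\bar a^3$, followed by the letter $2$ if $a=2$. The last scattering data are therefore
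\[
s=222[3]\ot\bar2\bar2\bar2[0]\ot2[2].
\]
If a string of length $3$ is placed last, its mode is $1$. Hence $s$ is the only normal ordered form.

We now carry the factors through $1^{\ot8}$ and omit $\ot$. In both prescriptions the last two factors $\T^2\ot2$ produce $11211111$. Since $W(s)=111\ot\bar1\bar1\bar1\ot\T^2\ot2$, the computations continue as follows:
\[
\begin{array}{cc|cc}
\multicolumn{2}{c|}{\Phi_1}&\multicolumn{2}{c}{\hPhi_1}\\ \hline
\rule{0pt}{11pt}\bar2\bar2\bar2:&\bar2\bar21\bar22111&\bar1\bar1\bar1:&\bar1\bar12\bar22111\\
\T^{-3}:&\bar22111111&111:&112\bar22\bar1\bar22\\
\bar1\bar1\bar1:&\bar1\bar1\bar1\bar22111&&\\
\T^{3}:&111\bar1\bar1\bar1\bar22&&
\end{array}
\]
The left-hand result is not highest, because its first seven letters have the non-dominant weight $\wt(\bar2)$. So it is not $\phi(X)$. The reason is that $\T^{-3}$ expels $\bar2\bar21$, whereas the change $222\to\bar1\bar1\bar1$ compensates for $\bar2\bar2\bar2$. The right-hand result is $\phi(X)$, as the algorithm of \cite{OSS1} confirms. \qed

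\section{Removing a tensor factor}\label{sec:remove}

In this section $\geh$ is of type $A^{(1)}_n$ or $D$-like. For $D^{(1)}_2$, $B^{(1)}_1$ and $A^{(2)}_1$, Lemmas \ref{le:remove} and \ref{le:energy} are applied through the description by $A^{(1)}_1$.

\subsection{Steps}
Fix a quantum space $C$, and let $\theta$ interchange riggings and coriggings. Call $X$ \emph{regular} for $C$ if $\theta X$ belongs to the crystal $\mathrm{RC}(C)$ of (P2).

An \emph{$a$-step} is the operation $\theta\tilde e_a\theta$ of \cite{SaSc}. It is possible when the least corigging in $\mu^{(a)}$ is some $-x<0$. It shortens by one unit a shortest string with this corigging, gives that string the corigging $-x+1$, and keeps all other riggings. If $X$ is regular, then exactly $x$ successive $a$-steps are possible. Also, every maximal sequence of steps ends at the same valid configuration, which we denote by $X|_C$.

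Suppose that $X$ is regular and has negative coriggings only in $\mu^{(1)}$. Then $X|_C$ is reached in the following order:
\begin{equation}\label{eq:order1}
\text{all $1$-steps; all steps with $a\ge2$; all $1$-steps.}
\end{equation}
In type $A^{(1)}_n$ the third stage is empty, and one may use instead the order
\begin{equation}\label{eq:order2}
\text{all steps with $a<n$; all $n$-steps.}
\end{equation}
To see this, recall from \cite{Ka} that applying maximal powers of the $\tilde e_a$ along any word containing a reduced word for $w_0$ as a subword leads to the highest element. Let $w_0'$ be the longest element for the nodes $a\ge2$, for which $\theta X$ is already highest. The claims follow from the reduced products $w_0=w_0's_1s_2\cdots s_n$ in type $A$ and $w_0=w_0's_1s_2\cdots s_2s_1$ in the $D$-like types.

\begin{lemma}\label{le:remove}
Let $F$ be a classically irreducible KR crystal, and let $\phi_{C\ot F}(X)=p\ot c$.
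\begin{enumerate}
\item $X$ is regular for $C$, and $p=\phi_C(X|_C)$.
\item If $F=B_l$ and $0<t<l$, then the path of $X$ in $C\ot B_{l-t}\ot B_t$ is $p\ot c^-\ot c^+$. Here $c^+$ consists of the $t$ smallest letters of $c$, and $c^-$ of the others.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(3)] If $Y$ is regular for $C$ and valid for $C\ot B_1^{\ot\delta}$, then $\phi_C(Y|_C)$ is its path in the latter space with the last $\delta$ letters deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
The highest element in the component of $(p\ot c)^\star$ has the form $u\ot q$, where $u\in F$ is maximal and $q$ lies in the component of $p^\star$. By (P4) and (P3), $\phi^{-1}(q)$ has the partitions of $X$, and its coriggings are the riggings of $X$. So it is $\theta X$, with $\theta$ taken for $C$. By (P2) and (P4), its highest element is $\theta\phi^{-1}(p)$. This proves (1).

For $p\ot c^-\ot c^+$ the corresponding highest element is $u_t\ot u_{l-t}\ot q$, with the same $q$. Hence (P3) and (P4) give (2).

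For (3), apply (1) $\delta$ times. Deleting a factor $B_1$ lowers all coriggings in $\mu^{(1)}$ by one and changes no others. So every step used is also a step for $C$, and the last configuration is valid for $C$.
\end{proof}

\subsection{Energy}
The first assertion below is a known description of the conserved quantities; compare \cite{KSY,Sa2,LS}.

\begin{lemma}\label{le:energy}
Let $\phi(X)=c_1\ot\cdots\ot c_m$, with classically irreducible factors $B^{r,l}$, where $r=1$ unless $\geh$ is of type $A$.
\begin{enumerate}
\item If $c_m\in B^{r,l}$ is carried to the left end, the values of $h$ at the crossings add up to $E^{(r)}_l$.
\item If $c_{m-1}\in B^{r,j}$, then removing $c_m$ lowers $E^{(r)}_j$ by $h(c_{m-1}\ot c_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the passage in (1) the path is $u\ot y$, with $u\in B^{r,l}$ maximal. Prefix a second $u$. By (P3) this adds $E^{(r)}_l$ to the sum of the riggings in $\mu^{(r)}$ and changes nothing else. By (P5), $E^{(r)}_l$ is then the sum of $h$ as the new $u$ crosses $u\ot y$. The first crossing contributes $0$, and the others retrace the passage of $c_m$.

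For (2), apply (1) to the factor in $B^{r,j}$, once with $c_m$ present and once without it.
\end{proof}

\subsection{Removing a soliton}
Now let $C$ be a product of one-row crystals. In type $A^{(1)}_n$ with $n\ge2$ we also allow factors $B^{n,s}$, which are then included in the quantum space of $X'$.

\begin{lemma}\label{le:soliton}
Let $X$ be valid for $C\ot B_l$, and let $\sigma$ be a singular string of length $l$ in $\mu^{(1)}$. Write the path of $X'$ as $p'\ot b$, where $b\in B'_l$ is the factor belonging to $\sigma$. Form $X^\circ$ by deleting $\sigma$ and replacing $X'$ by $\phi^{-1}(p')$. Then $X^\circ$ is regular for $C$, and
\[
\phi(X)=\phi_C(X^\circ|_C)\ot c,
\]
where $c$ is $b$ with $\eta$ letters $\bar2$ changed into $\bar1$. Here $\eta$ is the number of possible $1$-steps on $X^\circ$. In type $A^{(1)}_n$ one has $\eta=0$ and $X^\circ|_C=X^\circ$.
\end{lemma}

\begin{proof}
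Let $c$ be the last factor of $\phi(X)$, and let $1\le t\le l$. By Lemma \ref{le:remove}, $X$ is regular for $C\ot B_{l-t}$, where $B_0$ is omitted. We follow the order \eqref{eq:order1}.

In this space the corigging of a string of length $j$ in $\mu^{(1)}$ has dropped by $\min(l,j)-\min(l-t,j)$. So $\sigma$ has the least corigging, namely $-t$, and every shorter string has a larger one. The first step therefore shortens $\sigma$. The situation then repeats with $(l-1,t-1)$ in place of $(l,t)$. Thus the first stage takes $t$ boxes from $\sigma$.

The second stage consists of the steps of $\geh'$ on $X'$. By Lemma \ref{le:remove} for $\geh'$, it removes the $t$ smallest letters of $b$. Let $\eta_t\ge0$ be the number of steps in the third stage, and put $\eta_0=0$. For $t=l$ the first two stages produce $X^\circ$, so $\eta_l=\eta$.

Comparing weights, the $t$ smallest letters of $c$ have the weight of the $t$ smallest letters of $b$, minus $\eta_t\alpha_1$. In type $A$ this gives $c=b$. In the $D$-like types, the $t$th letters of $b$ and $c$ differ in weight by $(\eta_t-\eta_{t-1})\alpha_1$. As $b$ contains neither $1$ nor $\bar1$, the only possible changes are $\bar2\to\bar1$, which raises $\eta_t$ by one, and $2\to1$, which lowers it by one. The letters $2$ come first and $\eta_t\ge0$, so the second change never occurs.
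\end{proof}

\section{$A^{(1)}_n$, $B^{(1)}_n$, $D^{(1)}_n$ and $A^{(2)}_{2n-1}$ cases}\label{sec:D}

Let $s=b_1[d_1]\ot\cdots\ot b_m[d_m]$ be scattering data. Write $X(s)$ for the corresponding rigged configuration. The first $m-1$ factors again form scattering data $s'$, which are ordered if $s$ is.

\subsection{Modes}
Put $N_j=p^{(1)}_j-E^{(0)}_j+2E^{(1)}_j$, the contribution of $X'$ to $p^{(1)}_j$. For the $i$th string put
\[
D_i=J_i+E^{(1)}_{\mu_i}-N_{\mu_i}.
\]
In the quantum space $B_\mu\ot B_1^{\ot L}$ this string has corigging $L-D_i$.

When $b_m$ is carried to the left end, the sum of $h$ is $N_{\mu_m}$, by Lemma \ref{le:energy} for $\geh'$. It arrives as $2^{\mu_m}$, so the term $k=0$ of \eqref{eq:mode} is $\mu_m$. Hence $d_m=D_m$. The same holds for any string placed last. For ordered $s$ we conclude that
\begin{equation}\label{eq:max}
d_m=D_m=\max_iD_i .
\end{equation}

\begin{lemma}\label{le:ineq}
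For ordered $s$ one has $d_i\ge0$, $\delta_i\le x_2(b_i)$ and $\delta_i\le x_{\bar2}(b_{i+1})$.
\end{lemma}

\begin{proof}
In types $A^{(1)}_n$ and $C^{(1)}_n$ this follows from $H\ge0$. Let $\geh$ be $D$-like. The highest elements of $B'_j\ot B'_l$ are
\begin{equation}\label{eq:hw}
2^j\ot(2^{l-c-\rho}\,3^\rho\,\bar2^c),\qquad c+\rho\le\min(j,l),
\end{equation}
and on their components $H=\min(j,l)-2c-\rho$ \cite{HKOT1,HKOT2}. Here $3$ stands for a letter following $2$. In small rank the list and the value of $H$ follow from type $A$, with $\rho\le1$ for $B^{(1)}_1$ and $\rho=0$ for $A^{(2)}_1$. The map $R$ preserves $c$ and $\rho$, since it preserves weights.

The word of \eqref{eq:hw} has $2^c\bar2^c$ in the middle. By the signature rule no classical operator acts on this subword. Also, lowering operators never create a letter $2$. So every $b\ot b'$ in the component satisfies
\begin{equation}\label{eq:two}
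x_2(b)\ge c,\qquad x_{\bar2}(b')\ge c,\qquad x_2(b')\le l-c-\rho.
\end{equation}

We claim that every ordered sequence $b_1[d_1]\ot\cdots\ot b_t[d_t]$, highest or not, satisfies $d_1-d_t\le x_2(b_1)$. For $t\ge2$ we claim more precisely that $d_1-d_t\le c$, where $c$ belongs to $b_1\ot b_2$. The case $t=1$ is trivial, and we use induction.

Let $b_1\ot b_2\simeq\tilde b_2\ot\tilde b_1$, with energy $H$. Then $d_1+H\le d_2$. Both $b_2[d_2]\ot b_3[d_3]\ot\cdots$ and $\tilde b_1[d_1+H]\ot b_3[d_3]\ot\cdots$ are ordered. By induction,
\[
d_1-d_t\le-H+\min\bigl(x_2(b_2),x_2(\tilde b_1)\bigr).
\]
By \eqref{eq:two}, applied to both orders of the factors, the minimum is at most $\min(\mu_1,\mu_2)-c-\rho=H+c$. This proves the claim.

Apply the claim to the factors in positions $i,\dots,t$, where $d_t=\ud_i$. With \eqref{eq:two} this gives the bounds on $\delta_i$. Finally, $d_1=J_1+\mu_1\ge x_2(b_1)$ gives $d_t\ge0$ for every $t$.
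\end{proof}

\subsection{Pushing out a vacuum letter}
\begin{lemma}\label{le:R}
Let $b\in B_l$ contain a letter $2$.
\begin{enumerate}
\item If $b$ contains no $\bar1$, then $1\ot b\simeq b'\ot2$, where $b'$ is $b$ with one $2$ changed into $1$.
\item If $b$ contains a $\bar2$, then $2\ot b\simeq b''\ot2$, where $b''$ is $b$ with one $2$ changed into $1$ and one $\bar2$ changed into $\bar1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $B_1\ot B_l$ is classically multiplicity free. So it suffices to show that the two words occupy the same place in isomorphic classical components. Write $\equiv$ for this relation. We use the following plactic relations \cite{Le1,Le2}:
\begin{itemize}
\item[(a)] $121\equiv112$;
\item[(b)] $1zy\equiv z1y$, if $zy$ is the word of a row in $B'_2$;
\item[(c)] $2\bar2y\equiv\bar11y$, if $y\in B'_1$;
\item[(d)] $2\bar1y\equiv\bar12y$, if $y=\bar1$ or $\bar2$.
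\end{itemize}
They are quickly checked. In (a) both words are highest. The operators $\tilde e_a$ with $a\ge2$ reduce (b) to $z=y=2$, and (c) to $y=2$. Then $\tilde e_1$ turns (b) into (a), and (c) into a case of (b). A power of $\tilde e_1$ turns (d) into a case of (b).

In (1), write the word of $b$ as $w21^\alpha$. Then (b) and (a) give $1w21^\alpha\equiv w1^{\alpha+1}2$. In (2), write it as $\bar1^\beta\bar2w21^\alpha$. Then (d), (c) and the computation in (1) give
\[
2\,\bar1^\beta\bar2w21^\alpha\equiv\bar1^\beta2\bar2w21^\alpha\equiv\bar1^{\beta+1}1w21^\alpha\equiv\bar1^{\beta+1}w1^{\alpha+1}2.\qedhere
\]
\end{proof}

Let $s$ be ordered and $L\ge d_m$. Define $W(s',L)$ by the rule \eqref{eq:W} for $s'$, but with $\ud_i=\min(d_i,\dots,d_{m-1},L)$, and append $\T^{L-\ud_{m-1}}$. For empty $s'$ put $W(s',L)=\T^L$. The required letters exist by Lemma \ref{le:ineq}. We have
\[
W(s)=W(s',d_m)\ot\hat b_m,\qquad W(s',L)=W(s')\ot\T^{L-d_{m-1}}\quad\text{if }L\ge d_{m-1}.
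\]
We claim that
\begin{equation}\label{eq:push}
W(s',L+1)\simeq W(s',L)\ot2\qquad\text{for }d_m\le L<d_{m-1}.
\end{equation}
Let $i$ be the least index such that $d_i,\dots,d_{m-1}>L$. Then $W(s',L+1)$ ends with $1\ot c_i\ot\cdots\ot c_{m-1}$, and $c_i$ contains no $\bar1$. Passing to $W(s',L)$ has three effects. It deletes this letter $1$, changes a $2$ into $1$ in each of $c_i,\dots,c_{m-1}$, and changes a $\bar2$ into $\bar1$ in each of $c_{i+1},\dots,c_{m-1}$. By Lemma \ref{le:R}, this is exactly what happens when the letter $1$ is carried to the right end, where it emerges as $2$.

\subsection{Proof of Theorem \ref{th:main}(3)}
\begin{proposition}\label{pr:D}
If $s$ is ordered, then $W(s)$ is the path of $X(s)$ in its quantum space.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Put $L=d_m$, and let $C$ be the quantum space of $W(s',L)$. By \eqref{eq:max}, $X(s)$ is valid for $C\ot B_{\mu_m}$ and its $m$th string is singular. Lemma \ref{le:soliton} applies, with $X^\circ=X(s')$.

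By \eqref{eq:max} for $s'$, the least corigging in the first partition of $X(s')$ is $L-d_{m-1}$. So $\eta=\delta_{m-1}$, and the last factor of the path is $\hat b_m$. For $m=1$ we have $\eta=0$.

By induction, (P3) and \eqref{eq:push}, the path of $X(s')$ in $C\ot B_1^{\ot\eta}$ is $W(s',L)\ot2^{\ot\eta}$. Lemma \ref{le:remove}(3) now gives $\phi_C(X(s')|_C)=W(s',L)$, as required.
\end{proof}

Let $X=X(s)$ be valid for $B_\lambda$. By (P3), both $W(s)\ot u_\lambda$ and $\phi_{B_\lambda}(X)\ot u$ have rigged configuration $X$, where $u$ is the vacuum in the quantum space of $W(s)$. By (P1),
\begin{equation}\label{eq:end}
W(s)\ot u_\lambda\simeq\phi_{B_\lambda}(X)\ot u .
\end{equation}
Hence $\hPhi_1\C_1(\phi(X'))=\phi(X)$. Induction on the rank gives \eqref{eq:A}. Its case $n=1$ identifies the innermost expressions in Theorem \ref{th:main}(3) with the paths for $B^{(1)}_1$, $A^{(2)}_1$ and $D^{(1)}_2$. The same induction then proves (3). \qed

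\section{$C^{(1)}_n$ case}\label{sec:C}

\subsection{Embedding into type $A$}
Put $N=2n-1$, and name the letters of $A^{(1)}_N$ as $1,\dots,n,\bar n,\dots,\bar1$. In this section $B_l$ denotes the crystal of \emph{rows} of type $A$, and $B_l^\vee=B^{N,l}$ the crystal of \emph{dual rows}. A dual row is a multiset of letters $i^\vee$ of weight $-\wt(i)$, and the maximal one is $(\bar1^\vee)^l$. The symmetry of the Dynkin diagram interchanges rows and dual rows, so every statement on rows has a mirror image.

For a row $\beta$ and a dual row $\gamma$, the relation $\beta\ot\gamma\simeq\gamma'\ot\beta'$ is computed as follows \cite{KOY}. For each letter $i$, form as many \emph{couples} $(i,i^\vee)$ as possible. Move every couple to the preceding letter, cyclically, and interchange the factors. The value of $h$ is the number of couples of $\beta\ot\gamma$ at the first letter. Equivalently, it is the number of couples of $\gamma'\ot\beta'$ at the last letter.

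We use the following results of \cite{OSS2,SS,OSSc}. The $C^{(1)}_n$ crystal of rows of length $l$ has an embedding $\psi$ into $B_l\ot B_l^\vee$. It turns $\tilde f_a$ into $\tilde f_a\tilde f_{2n-a}$ for $0<a<n$, and into $\tilde f_a^2$ for $a=0,n$. It sends the highest element with $k$ pairs to $1^l\ot(1^\vee)^{2k}(\bar1^\vee)^{l-2k}$. The diagram symmetry fixes each image up to $R$. The map $\psi$ intertwines the maps $R$, and $h$ of type $C$ is half the sum of the four values of $h$ in type $A$.

Let $\psi(X)$ carry $(\mu^{(a)},J^{(a)})$ at the nodes $a$ and $2n-a$ for $a<n$, and $(\mu^{(n)},2J^{(n)})$ at the node $n$. Then $\phi(\psi(X))=\psi(\phi(X))$. For $n=1$ the same construction gives the $C^{(1)}_1$ crystals and their $R$, and we work directly with $\phi(\psi(X))$.

\subsection{An inequality for the energy}
\begin{lemma}\label{le:monge}
In type $A$, take an element of a product of two rows and two dual rows, each kind having the lengths $j$ and $l$. Let $\kappa(a,b)$ be the value of $h$ on the last two factors, after reordering so that they are the row of length $a$ and the dual row of length $b$. Then
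\[
\kappa(j,l)+\kappa(l,j)\le\kappa(j,j)+\kappa(l,l).
\]
\end{lemma}

\begin{proof}
Assume $j<l$. The Lusztig involution and the classical operators commute with $R$ and preserve $h$. So we may use the first two factors instead of the last two, and assume that the element is highest.

Put the rows first. They are $1^l\ot1^{j-\rho}2^\rho\simeq1^j\ot1^{l-\rho}2^\rho$ for some $\rho$. Let the dual row of length $b$, when placed third, contain $y_i^b$ letters $i^\vee$. Write $\{a,a'\}=\{j,l\}$, and carry this dual row across the second row, of length $a'$. It then contains
\[
(y_1^b+\rho-a')_++\min(y_2^b,\rho)
\]
letters $1^\vee$, where $x_+=\max(x,0)$. This number is at most $a$, because the element is highest. So it equals $\kappa(a,b)$, and
\[
\kappa(l,b)-\kappa(j,b)=(y_1^b+\rho-j)_+-(y_1^b+\rho-l)_+ .
\]
The right side is a nondecreasing function of $y_1^b$. When $R$ moves the shorter of two rows to the left, the new left factor is a submultiset of the old one \cite{NY}. The mirror image of this fact gives $y_1^j\le y_1^l$, and the lemma follows.
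\end{proof}

\subsection{Modes}
Let $n\ge2$, and let $s$ be scattering data for $\geh'=C^{(1)}_{n-1}$, with embedding $\psi'$. We use three rigged configurations of type $A$.
\begin{itemize}
\item $Z$ lives on the nodes $2,\dots,N-1$. Its path is $\psi'(b_1\ot\cdots\ot b_m)$.
\item $Y$ is $Z$ with $(\mu,J)$ added at the node $N$.
\item $\widehat X(s)$ is $Y$ with $(\mu,J)$ added at the node $1$.
\end{itemize}
At \emph{level} $L$, the quantum space of $\widehat X(s)$ is $B_\mu\ot B_\mu^\vee\ot(B_1\ot B_1^\vee)^{\ot L}$. That of $Y$ is $B_\mu\ot B_\mu^\vee\ot(B_1^\vee)^{\ot L}$, on the letters $2,\dots,\bar1$. Since $Z$ is symmetric, the $i$th string at either end node has corigging $L-D_i$, where
\[
D_i=J_i+E^{(1)}_{\mu_i}-E^{(2)}_{\mu_i}.
\]

Let $k_i$ be the number of pairs in the last factor of $s$ when the $i$th string is placed last. Define $\kappa$ from $\phi(Z)$ as in Lemma \ref{le:monge}. It is symmetric, and $\kappa(\mu_i,\mu_i)=2k_i$. Therefore
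\begin{equation}\label{eq:kappa}
\kappa(\mu_i,\mu_{i'})\le k_i+k_{i'}.
\end{equation}

\begin{lemma}\label{le:Cmode}
When the $i$th string is placed last, its mode is $D_i+k_i$.
\end{lemma}

\begin{proof}
Put $l=\mu_i$. Prefix $\psi'(b_0)$ to $\phi(Z)$, which leaves the partitions unchanged. Let $\beta\ot\gamma$ be the last two factors. Carry first $\beta$ and then $\gamma$ to the left end. By Lemma \ref{le:energy}, the sums of $h$ are $E^{(2)}_l-2k_i$ and $E^{(2)}_l$.

The last crossing, of $\gamma$ with $\beta$, contributes $0$. Indeed, prefixing $\psi'(b_0)$ raises each rigging at least as much as prefixing $\psi'(2^l)$ does. By (P1) and (P3), the reordered path therefore begins with two maximal elements.

Hence the values of $h$ of type $C$ at the crossings in \eqref{eq:mode} add up to $E^{(2)}_l-k_i$. The corresponding minima of lengths add up to $E^{(1)}_l$. This proves the lemma.
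\end{proof}

\subsection{Proof of Theorem \ref{th:main}(1)}
\begin{proposition}\label{pr:C}
If $s$ is ordered, then $\psi(W(s))$ is the path of $\widehat X(s)$ at level $d_m$. For $n=1$, $\widehat X(s)$ means the $A^{(1)}_1$ configuration $(\mu,2J)$.
\end{proposition}

\begin{proof}
Put $L=d_m$ and $l=\mu_m$. We show that the path of $\widehat X(s)$ at level $L$ is the path of $\widehat X(s')$ at level $L$, followed by $\psi(b_m)$. Since $d_{m-1}\le L$, the proposition then follows by induction and (P3).

First let $n=1$. The $i$th string has corigging $2(L-J_i)\ge\mu_i$, with equality for $i=m$. So after deleting one factor of length $l$ the configuration is still valid, and that factor is $1^l$ by (P3). The $m$th string is now singular. By Lemma \ref{le:soliton}, the next factor is $2^l$ and the configuration left is $\widehat X(s')$. Finally, $2^l\ot1^l=\psi(1^{l/2}\bar1^{l/2})$, where the second letter $\bar1$ of $A^{(1)}_1$ has been written $2$ on the left.

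Now let $n\ge2$ and $k=k_m$. By Lemma \ref{le:Cmode},
\begin{equation}\label{eq:slack}
L-D_i\ge k_i\quad\text{for all }i,\qquad L-D_m=k .
\end{equation}
In particular $\widehat X(s)$ and $Y$ are valid at level $L$.

\emph{Step 1: removing a row from $Y$.} Remove the row of length $\mu_i$, using the order \eqref{eq:order2}. The steps at the nodes $2,\dots,N-1$ remove this row from $Z$. Call the result $Y_i$. By Lemma \ref{le:energy}(2), \eqref{eq:kappa} and \eqref{eq:slack}, the string with index $i'$ at the node $N$ of $Y_i$ has corigging
\[
L-D_{i'}-\kappa(\mu_i,\mu_{i'})\ge-k_i .
\]
Equality holds for $i=i'=m$. So at most $k_i$ steps at the node $N$ follow, and exactly $k$ if $i=m$.

A row is determined by its weight. Hence the last row of $\phi(Y)$ is the last row of $\phi(Z)$ with that many letters $\bar2$ changed into $\bar1$. By the rule for couples,
\begin{equation}\label{eq:hbound}
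h\le k_i\quad\text{when $\phi(Y)$ ends with a dual row and the row of length $\mu_i$.}
\end{equation}

\emph{Step 2: the last two factors of $\phi(Y)$.} Let $\psi'(b_m)\simeq\gamma'\ot\beta'$. This element has $2k$ couples at $\bar2$. By Step 1 the last row of $\phi(Y)$ is $\beta''$, which is $\beta'$ with $k$ letters $\bar2$ changed into $\bar1$.

At level $L+k$ the configuration $Y_m$ is valid, and its $m$th string at the node $N$ is singular. Apply the mirror image of Lemma \ref{le:soliton}. It removes the dual row $\gamma'$ and leaves the configuration $Y^\circ$ that belongs to $s'$. As $d_{m-1}\le L$, Lemma \ref{le:Cmode} shows that $Y^\circ$ is already valid at level $L$. Let $\phi(Y^\circ)$ be its path at that level. The path of $Y_m$ at level $L+k$ is then
\[
\phi(Y^\circ)\ot(\bar1^\vee)^{\ot k}\ot\gamma'\simeq\phi(Y^\circ)\ot\gamma''\ot(\bar2^\vee)^{\ot k}.
\]
Here we used the mirror image of Lemma \ref{le:R}(1), and $\gamma''$ is $\gamma'$ with $k$ letters $\bar2^\vee$ changed into $\bar1^\vee$. By Lemma \ref{le:remove}(1) and the mirror image of Lemma \ref{le:remove}(3), at level $L$ we get
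\[
\phi(Y)=\phi(Y^\circ)\ot\gamma''\ot\beta'',\qquad h(\gamma''\ot\beta'')=k .
\]
Write $\gamma''\ot\beta''\simeq\beta\ot\gamma$, using $R$ on the letters $2,\dots,\bar1$.

\emph{Step 3: the last two factors of $\phi(\widehat X(s))$.} Remove the dual row of length $l$ from $\widehat X(s)$, using the mirror image of \eqref{eq:order2}. The steps at the nodes $2,\dots,N$ remove $\gamma$ from $Y$. By Lemma \ref{le:energy}(2) and \eqref{eq:hbound}, they lower the corigging of the $i$th string at the node $1$ by at most $k_i$. For $i=m$ they lower it by exactly $k$.

By \eqref{eq:slack}, no $1$-step follows and the $m$th string has become singular. So the removed factor is $\gamma$. Lemma \ref{le:soliton} now removes $\beta$ and leaves $\widehat X(s')$.

\emph{Step 4: $\beta\ot\gamma=\psi(b_m)$.} Follow the couples of $\psi'(b_m)$ through Step 2. The $2k$ couples at $2$ move to $\bar2$, and all others move one letter down. Next, $k$ couples move from $\bar2$ to $\bar1$. Finally every couple moves one letter up, those at $\bar1$ going to $2$. So $\beta\ot\gamma$ is $\psi'(b_m)$ with $k$ couples at $2$ replaced by couples at $\bar1$.

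By the signature rule, this replacement commutes with the operators at the nodes $2,\dots,N-1$. The inclusion of $\geh'$ rows into $\geh$ rows commutes with $\tilde f_2,\dots,\tilde f_n$. It therefore suffices to treat the $\geh'$-highest element $b_m=1^k2^{l-2k}\bar1^k$. For it,
\[
\beta\ot\gamma=2^{l-k}\bar1^k\ot(2^\vee)^k(\bar2^\vee)^{l-2k}(\bar1^\vee)^k .
\]
On the other hand $b_m=\tilde f_1^{\,l-k}v$, where $v=1^{l-k}\bar2^k=\tilde f_2^k\cdots\tilde f_n^k\cdots\tilde f_2^k\tilde f_1^ku_l$. Applying the corresponding operators to $\psi(u_l)$ gives
\[
\psi(v)=1^{l-k}\bar2^k\ot(2^\vee)^k(\bar1^\vee)^{l-k}.
\]
The operator $(\tilde f_1\tilde f_N)^{l-k}$ sends this to $\beta\ot\gamma$.
\end{proof}

Suppose, by induction on the rank, that the inner operators produce $b_1\ot\cdots\ot b_m$ with $\psi'$-image $\phi(\psi'(X'))$. Then $\widehat X(s)=\psi(X)$. The argument for \eqref{eq:end}, applied in type $A$, gives $\psi(\Phi_1(s))=\phi(\psi(X))$. This completes the induction and proves Theorem \ref{th:main}(1). \qed

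\section{$A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ cases}\label{sec:tw}

These types also have an embedding $\psi$ into $A^{(1)}_{2n-1}$ that commutes with $\phi$ \cite{OSS2,SS,OSSc}. It sends $1^{l-k}\emptyset^k$ to $1^l\ot(1^\vee)^k(\bar1^\vee)^{l-k}$. For $A^{(2)}_{2n}$ it acts on classical operators and on rigged configurations as in Section \ref{sec:C}. For $D^{(2)}_{n+1}$ it does the same, except that $\tilde f_n$ is not squared and $J^{(n)}$ is not doubled. Write $\psi_C$ for the embedding of type $C^{(1)}_n$.

In type $A$, let $\Delta$ double all letters of rows and dual rows, and all lengths and riggings of strings. We have $\psi_C\iota=\Delta\psi$. On rigged configurations this is immediate. On rows, the two sides agree on highest elements and transform the classical operators in the same way.

Next we show that $\phi\Delta=\Delta\phi$ for products of rows and dual rows. Suppose that an $a$-step on $X$ acts on a string of length $j$ and corigging $-x$. The first $a$-step on $\Delta X$ gives the doubled string the length $2j-1$ and the corigging $-2x+1$. All other strings in that partition then have corigging at least $-2x+2$. So the second step acts on the same string, and two steps on $\Delta X$ double one step on $X$. The claim follows from Lemma \ref{le:remove}(1) by induction on the number of factors, since the removed factor is determined by its weight.

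Hence
\[
\psi_C\phi\,\iota(X)=\phi\Delta\psi(X)=\Delta\psi\phi(X)=\psi_C\iota\,\phi(X).
\]
So $\phi(\iota(X))=\iota(\phi(X))$, and Theorem \ref{th:main}(2) follows from (1). \qed

\section{General Kirillov--Reshetikhin crystals}\label{sec:KR}

We prove Theorem \ref{th:KR}. The following operation is an iterated form of the column splitting of \cite{KSS}.

For $c\le r$, consider appending $B_1^{\ot c}$ to the quantum space and adding $c-a$ singular strings of length $1$ to $\mu^{(a)}$ for each $a<c$. Their riggings are nonnegative, because all vacancy numbers of a valid configuration are nonnegative \cite{KSS,OSS1}. The operation raises $p^{(c)}_j$ by $1$ and leaves the other vacancy numbers unchanged, with two exceptions. For $c=n-1$ in type $D^{(1)}_n$ it also raises $p^{(n)}_j$ by $1$. For $c=n$ in types $B^{(1)}_n$ and $D^{(2)}_{n+1}$ the increase is $2\min(j,1)$.

The operation appends $1\ot2\ot\cdots\ot c$ to the path. Indeed, by (P6) the algorithm selects strings of length $1$ at the nodes $a<c$ and finds nothing at the node $c$. So it returns the letter $c$ and deletes the selected strings. This raises the vacancy numbers at the node $c-1$ by one and keeps those at smaller nodes. The next letter is therefore $c-1$, and so on.

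Perform the operation $M$ times for each of $c=r,r-1,\dots,1$, in this order. The vacancy numbers at a node $a$ change only after all new strings at that node have been added. So the result is $\widetilde X$, and its path in $B\ot B_1^{\ot K}$ is $\phi_B(X)\ot y$.

Every string of $\widetilde X$ has corigging at least $M$ in this space. The factors of $B$ contribute at most $M$ to any vacancy number. Hence $\widetilde X$ is valid for $B_1^{\ot K}$ alone, and its path there is $q$. By (P3), $q\ot u_B$ also has rigged configuration $\widetilde X$. Now (P1) gives $q\ot u_B\simeq\phi_B(X)\ot y$. \qed

\appendix
\section{Properties of the bijection}\label{app}

The following results are proved in \cite{OSSc} and the works on which it rests: \cite{KSS} for type $A$, \cite{OSSS} for type $D$, \cite{Sch,ScSc,Sa3} for the crystal structure, and \cite{OSS1} for the algorithm. Most of these papers write tensor products in the order opposite to ours.

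\smallskip\noindent
(P1) If $B'$ is a reordering of $B$, then $\phi_{B'}(X)\simeq\phi_B(X)$.

\smallskip\noindent
(P2) The valid configurations are the highest elements of a classical crystal $\mathrm{RC}(B)$, and the algorithm for $\phi$ gives a classical crystal isomorphism $\mathrm{RC}(B)\to B$. We need its description only in type $A$ and the $D$-like types. If $\mu^{(a)}$ has no negative rigging, then $\varepsilon_a=0$. Otherwise let $-x$ be its least rigging. Then $\varepsilon_a=x$, and $\tilde e_a$ shortens by one unit a shortest string with this rigging. It gives that string the rigging $-x+1$ and keeps all other coriggings. A unit is one box, except that it is half a box at the node $n$ of $B^{(1)}_n$. Each unit of $\mu^{(a)}$ contributes $-\alpha_a$ to the weight.

\smallskip\noindent
(P3) Let $u$ be the maximal element of a KR crystal. For any $q\in B$, the configurations of $q$ and $u\ot q$ have the same partitions and coriggings. This is because the algorithm removes factors from the right and consults only lengths and coriggings. For highest $p$, the configurations of $p$ and $p\ot u$ coincide. This follows from the first statement and (P4).

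\smallskip\noindent
(P4) Let $\star$ be the Lusztig involution, which reverses the order of the factors. For valid $X$, the path of $\theta X$ is the highest element in the classical component of $\phi(X)^\star$.

\smallskip\noindent
(P5) Let $\phi(X)=c_1\ot\cdots\ot c_m$ have classically irreducible factors. Normalize $h$ to be nonnegative and to vanish on products of maximal elements. For each $i$, carry $c_i$ to the right end of this path and add the values of $h$ at the crossings. The total over all $i$ is the cocharge of $X$. This is the statistic theorem combined with (P4). The cocharge is a function of the partitions plus a weighted sum of the riggings. The weight is $1$ at all nodes in type $A$, and at the node $1$ in the $D$-like types.

\smallskip\noindent
(P6) A rightmost factor $B_1$ is computed as follows. For $a=1,2,\dots$, select a shortest singular string in $\mu^{(a)}$ that is not shorter than the one selected before. Suppose that this first fails at a node $c\le r$. Then the letter is $c$. Each selected string loses one box and is made singular, and the other riggings are kept. In type $D^{(1)}_n$, failure at $n-1$ means failure at both $n-1$ and $n$. At the node $n$ of $B^{(1)}_n$ and $D^{(2)}_{n+1}$, strings of corigging $1$ and the required length are also eligible. In type $B^{(1)}_n$, so are singular strings that are half a box shorter. The other cases of the algorithm are not used in the proofs.

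\end{document}
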